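\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\ii}{\sqrt{-1}}
\begin{document}
\begin{center}
\begin{Large}
Solvability and Continuous Limit of the\\[1mm] Discrete Local Induction Equation
\end{Large}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Hirose, Inoguchi, Kajiwara, Matsuura and Ohta introduced a deformation of discrete space curves governed by the discrete nonlinear Schr\"odinger equation, assuming that the latter is solved under certain conditions at infinity. We remove this assumption, classify the deformations and extend them to closed curves. We then prove that the discrete evolution converges, for all times, to the binormal flow of any curve with square integrable curvature. For edge length $\epsilon$ and time step $\delta$, the condition for convergence is $\delta=o(\epsilon)$ for open curves and $\delta=o(\epsilon^{5/3})$ for closed curves. Both conditions are sharp for approximations of bounded energy. The limit is identified by a uniqueness theorem for weak solutions, which also gives uniqueness of Schr\"odinger maps on the circle in the energy space.
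\end{abstract}

\section{Introduction}
A thin vortex filament in an ideal fluid is modelled, to leading order, by the {\em local induction equation} (LIE)
\begin{equation}\label{LIE}
\gamma_t=\gamma_x\times\gamma_{xx},\qquad |\gamma_x|=1 .
\end{equation}
Hasimoto \cite{Has} showed that the complex curvature $u$ of a solution obeys the {\em nonlinear Schr\"odinger equation} (NLS) $\ii\,u_t+u_{xx}+\frac12|u|^2u=0$. Hirose, Inoguchi, Kajiwara, Matsuura and Ohta \cite{HIKMO} built a fully discrete version of this correspondence on a member of the Ablowitz--Ladik family of schemes \cite{AL}, the {\em discrete NLS equation} (dNLS)
\begin{equation}\label{dNLS}
\begin{split}
&\big(\ii\tfrac{\epsilon^2}{\delta}-1\big)u_n^{m+1}-\big(\ii\tfrac{\epsilon^2}{\delta}+1\big)u_n^m
+(u_{n+1}^m+u_{n-1}^{m+1})\big(1+\tfrac{\epsilon^2}{4}|u_n^m|^2\big)\Gamma_n^m=0,\\
&\Gamma_{n+1}^m\big(1+\tfrac{\epsilon^2}{4}|u_n^{m+1}|^2\big)=\Gamma_n^m\big(1+\tfrac{\epsilon^2}{4}|u_n^m|^2\big).
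\end{split}
\end{equation}
Their main result \cite[Theorem 2.2]{HIKMO} starts from a discrete curve with edge length $\epsilon$ and complex curvature $u_n^m$. It also requires a solution of \eqref{dNLS} for which $u\to0$ and $\Gamma$ tends to $1$ or $1+\epsilon^4/\delta^2$ as $n\to\pm\infty$. It then gives an explicit deformation, the {\em discrete LIE} (dLIE), which preserves the edge length and produces a curve with complex curvature $u_n^{m+1}$. The existence of the required solution for a given curve is an assumption there. Closed curves are treated numerically, and the continuous limit is formal.

In this paper we strengthen that theorem in two ways. First, we prove it for every discrete curve, with no condition at infinity, and we single out a {\em principal} evolution which is defined for all times, on both open and closed curves. Second, we prove that the principal evolution converges to LIE for initial curves of finite bending energy $\int|\gamma_{xx}|^2dx$. The limit depends on how $\epsilon$ and $\delta$ tend to zero. For an open curve which is not straight, convergence holds if and only if $\delta/\epsilon\to0$. For closed curves, it holds for all approximations of bounded energy if and only if $\delta/\epsilon^{5/3}\to0$.

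Let us place these results among earlier ones. Darboux transformations of polygons were proposed as time discretizations of LIE by Hoffmann \cite{Hof} and by Pinkall, Springborn and Wei{\ss}mann \cite{PSW}. The M\"obius recursion for such transformations, the existence of closed transforms and the invariance of the monodromy are due to them, and \cite{PSW} derives the continuous limit by a power series expansion. We shall see that dLIE is a Darboux transformation followed by a shift of the index, so that these ideas apply to it. The resulting lattice equation is of the discrete Lund--Regge type studied by Schief \cite{Sch}. Local forms of the Ablowitz--Ladik schemes were found by Suris \cite{Sur}.

On the analytic side, Sulem, Sulem and Bardos \cite{SSB} obtained weak solutions of the equation for the tangent vector from a discrete approximation by compactness. Bobenko, Matthes and Suris \cite{BMS} proved convergence of integrable lattice equations to smooth solutions of hyperbolic systems. The closest result at our regularity is that of Killip, Ouyang, Visan and Wu \cite{KOVW}. They proved that the Ablowitz--Ladik system on the line, with {\em continuous} time and frequency-truncated data, converges to NLS for initial data in $L^2$. We know of no earlier convergence proof for a fully discrete integrable model of LIE. Our argument allows arbitrary approximations of bounded energy, covers closed curves, and uses no dispersive estimate.

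To identify the limit we need uniqueness of weak solutions of LIE with finite energy. For the tangent vector on the circle, uniqueness is known in $L^\infty_tH^2$ \cite{CSU,NSVZ}, and there is a weak--strong estimate of Jerrard and Smets \cite{JS}. The latter paper records that solutions in $L^\infty_tH^1$ are not known to be unique or to conserve energy. For certain $H^1$ data, uniqueness among limits of smooth solutions is shown in \cite{CET}. We prove uniqueness among all weak solutions with uniformly locally square integrable curvature.

Section \ref{sec:2} treats dLIE for fixed $\epsilon$ and $\delta$, with statements in Section \ref{sec:22} and proofs in Section \ref{sec:23}. The theorems on the continuous limit are stated in Section \ref{sec:31}. Section \ref{sec:32} contains the velocity estimates, Section \ref{sec:33} the proof of convergence, and Section \ref{sec:34} the proof of sharpness. Section \ref{sec:4} collects some remarks, and Appendix \ref{app} proves the uniqueness theorem.

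\section{Discrete LIE without boundary conditions}\label{sec:2}
\subsection{Discrete space curves}
We identify $\R^3$ with the imaginary quaternions, and $\C$ with $\R+\R\qi$. Complex conjugation is denoted by $*$, so that $\qj z=z^*\qj$ and $\qk z=z^*\qk$ for $z\in\C$. A {\em discrete curve} is a sequence $\gamma_n\in\R^3$ ($n\in\mathbb Z$) such that $T_n=(\gamma_{n+1}-\gamma_n)/\epsilon$ is a unit vector and the angle $\kappa_n$ between $T_{n-1}$ and $T_n$ is less than $\pi$. We allow $\kappa_n=0$. For $q\in\C$ we have
\begin{equation}\label{stereo}
(1+q\qk)\,\qi\,(1+q\qk)^{-1}=\frac{(1-|q|^2)\qi+2q\qj}{1+|q|^2}.
\end{equation}
Hence there are nonzero quaternions $\phi_n$ and numbers $q_n\in\C$, uniquely determined by the choice of $\phi_0$, such that
\begin{equation}\label{frame}
T_n=\phi_n\qi\phi_n^{-1},\qquad \phi_n=\phi_{n-1}(1+q_n\qk).
\end{equation}
We call $\phi_n$ a {\em parallel frame}. One has $q_n=\tan\frac{\kappa_n}{2}\,e^{\ii\Lambda_n}$, and for $\kappa_n\ne0$ the normal and binormal vectors are $\phi_ne^{\ii\Lambda_n}\qj\phi_n^{-1}$ and $\phi_ne^{\ii\Lambda_n}\qk\phi_n^{-1}$. Thus $u_n=2q_n/\epsilon$ is the complex curvature used in \cite{HIKMO}.

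A curve is {\em periodic} if $T_{n+l}=T_n$ for some fixed $l$. Closed curves are a special case. The {\em energy} is
\begin{equation}\label{energy}
E(\gamma)=\frac4\epsilon\sum_n\log(1+|q_n|^2)\ \ge\ \frac1\epsilon\sum_n\kappa_n^2\ \ge\ \frac1\epsilon\sum_n|T_n-T_{n-1}|^2 .
\end{equation}
The sums run over $\mathbb Z$, or over one period for periodic curves. The first inequality follows from $\cos y\le e^{-y^2/2}$ on $[0,\pi/2]$.

\subsection{Discrete LIE}\label{sec:22}
Let $\epsilon,\delta>0$. We drop the index $m$, write a tilde for the shift $m\to m+1$, and put
\[
h=\frac{\epsilon^2}{\delta},\quad \sigma=\frac\delta\epsilon,\quad p=1+\ii\,h,\quad
G_n=(1+|q_n|^2)\Gamma_n,\quad Z_n=pq_n-G_n\tilde q_{n-1}.
\]
Then dNLS \eqref{dNLS} reads
\begin{equation}\label{dNLS2}
Z_n=G_nq_{n+1}-p^*\tilde q_n,\qquad G_{n+1}(1+|\tilde q_n|^2)=G_n(1+|q_{n+1}|^2),
\end{equation}
and dLIE of \cite[Theorem 2.2]{HIKMO} reads
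\begin{equation}\label{dLIE}
V_n:=\frac{\tilde\gamma_n-\gamma_n}{\delta}=\frac{2}{\epsilon h}\,\phi_n\big((G_n-1)\qi+Z_n\qj\big)\phi_n^{-1}.
\end{equation}
For solutions of \eqref{dNLS2} with $G_n>0$, the quantity
\[
I_n=\frac{|Z_n|^2-(G_n-1)(|p|^2-G_n)}{G_n}
\]
is independent of $n$, by \eqref{Idiff} below. The boundary conditions of \cite{HIKMO} force $I_n=0$, and we keep only this local condition.

\begin{thm}\label{thm:step}
Let $\gamma_n$ be any discrete curve. For a sequence $\tilde\gamma_n\in\R^3$ the following are equivalent.
\begin{enumerate}
\item[{\rm(a)}] It is given by \eqref{dLIE} for a solution of \eqref{dNLS2} with $G_n>0$ and $I_n=0$.
\item[{\rm(b)}] For all $n$, it satisfies $|\tilde\gamma_n-\gamma_{n+1}|=\epsilon$ and
\begin{equation}\label{geom}
\frac{\gamma_{n+1}-\gamma_n-\tilde\gamma_n+\tilde\gamma_{n-1}}{\epsilon^2}
=\frac{\tilde\gamma_n-\gamma_n}{\delta}\times\frac{\gamma_{n+1}-\tilde\gamma_{n-1}}{2\epsilon}.
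\end{equation}
\item[{\rm(c)}] It is given by \eqref{dLIE} with
\begin{equation}\label{GZ}
G_n=1+\frac{h^2|w_n|^2}{1+|w_n|^2},\qquad Z_n=\frac{h^2w_n}{1+|w_n|^2},
\end{equation}
where $w_n\in\C\cup\{\infty\}$ solves
\begin{equation}\label{Ric}
p^*w_n=\frac{w_{n-1}+q_n}{1-q_n^*w_{n-1}}.
\end{equation}
\end{enumerate}
In this case $\tilde\gamma_n$ is a discrete curve with edge length $\epsilon$ and complex curvature $2\tilde q_n/\epsilon$, and
\begin{equation}\label{speed}
|V_n|^2=\frac4{\epsilon^2}(G_n-1),\qquad \langle V_n,T_n\rangle=\frac\sigma2|V_n|^2 .
\end{equation}
\end{thm}

We call such a $\tilde\gamma$ a {\em step} from $\gamma$. By (c), the steps from any curve form a sphere, parametrized by $w_0$. The next two propositions select one of them.

\begin{prop}\label{prop:open}
Suppose that $q_n\to0$ as $n\to\pm\infty$. For every step, $\tilde q_n\to0$, the limits $\Gamma_{\pm\infty}$ exist and belong to $\{1,|p|^2\}$, and
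\begin{equation}\label{Echange}
E(\tilde\gamma)=E(\gamma)+\frac4\epsilon\log\frac{\Gamma_{-\infty}}{\Gamma_{\infty}} .
\end{equation}
Exactly one step has $\Gamma_{-\infty}=1$, and exactly one has $\Gamma_\infty=|p|^2$. All other steps have $(\Gamma_{-\infty},\Gamma_\infty)=(|p|^2,1)$.
\end{prop}

The step with $\Gamma_{-\infty}=1$ is called {\em principal}. It does not increase the energy.

\begin{prop}\label{prop:per}
Let $\gamma$ be periodic. There is a step with $V_{n+l}=V_n$ and $\prod_{n=1}^lG_n\le|p|^l$, which we call {\em principal}. It is unique if the inequality is strict. It preserves the vector $\gamma_{n+l}-\gamma_n$ and the energy. The product $\prod_{n=1}^lG_n$ has the same value for all principal steps from $\gamma$ and from $\tilde\gamma$.
\end{prop}

In particular, closed curves remain closed. In both settings principal steps can be iterated indefinitely, and we call the resulting family $\gamma_n^m$ ($m\ge0$) a {\em principal evolution}.

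\begin{rem}\label{rem:mixed}\rm
In \cite[Section 3.4]{HIKMO} it is noted that no solutions with $\Gamma_{-\infty}\ne\Gamma_\infty$ were known. By Proposition \ref{prop:open}, all but at most two steps have this property. For the straight line they are
\[
w_n=c\,(p^*)^{-n},\qquad \tilde q_n=-\frac{h^2}{p^*}\,\frac{w_n}{1+|w_n|^2}\qquad(c\in\C\setminus\{0\}).
\]
Condition (b) is invariant under $\gamma_n^m\mapsto\gamma_{-n}^{-m}$. Reversing this example therefore gives steps with $(\Gamma_{-\infty},\Gamma_\infty)=(1,|p|^2)$.
\end{rem}

\subsection{Proof}\label{sec:23}
\paragraph{\it Proof of Theorem \ref{thm:step}}\hfill\\
We begin with the equivalence of (b) and (c). Put $v_n=\frac\epsilon2V_n$ and $S_n=(\tilde\gamma_n-\gamma_{n+1})/\epsilon$. Then
\begin{equation}\label{sum}
T_n+S_n=\tilde T_{n-1}+S_{n-1}=\frac2hv_n ,
\end{equation}
and \eqref{geom} becomes $S_n-S_{n-1}=v_n\times(S_n+S_{n-1})$. This relation implies $\langle v_n,S_n\rangle=\langle v_n,S_{n-1}\rangle$. It is therefore equivalent to either of the quaternionic equations
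\begin{equation}\label{rot}
S_{n-1}=(1+v_n)^{-1}S_n(1+v_n),\qquad \tilde T_{n-1}=(1+v_n)^{-1}T_n(1+v_n).
\end{equation}
Define the stereographic parametrization
\[
\hat S(w)=-(1-w\qk)\,\qi\,(1-w\qk)^{-1}=\frac{(|w|^2-1)\qi+2w\qj}{1+|w|^2}.
\]
The condition $|S_n|=1$ means that $S_n=\phi_n\hat S(w_n)\phi_n^{-1}$ for a unique $w_n\in\C\cup\{\infty\}$. By \eqref{sum}, this is the same as \eqref{dLIE} with \eqref{GZ}. We then have
\[
\hat v_n:=\phi_n^{-1}v_n\phi_n=\frac{(G_n-1)\qi+Z_n\qj}{h}=h\,w_n\qj\,(1-w_n\qk)^{-1}.
\]
Here and below, formulas are extended to infinite values by continuity. Direct multiplication gives
\begin{align*}
(1-q\qk)(1-w\qk)&=\Big(1-\frac{w+q}{1-q^*w}\,\qk\Big)(1-qw^*),\\
(1-\hat v_n)(1-w_n\qk)&=1-p^*w_n\qk .
\end{align*}
Complex factors commute with $\qi$, so these identities yield
\begin{align*}
\phi_n^{-1}S_{n-1}\phi_n&=\hat S\Big(\frac{w_{n-1}+q_n}{1-q_n^*w_{n-1}}\Big),\\
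\phi_n^{-1}(1+v_n)^{-1}S_n(1+v_n)\phi_n&=\hat S(p^*w_n).
\end{align*}
Thus \eqref{rot} is equivalent to \eqref{Ric}, and (b) is equivalent to (c). The first formula in \eqref{speed} follows from \eqref{GZ}, and the second from $|\sigma V_n-T_n|=1$.

Next put $X=G_n(1+|q_{n+1}|^2)$ and $Y=G_{n+1}(1+|\tilde q_n|^2)$. Substituting $Z_n=G_nq_{n+1}-p^*\tilde q_n$ into $I_n$, and $Z_{n+1}=pq_{n+1}-G_{n+1}\tilde q_n$ into $I_{n+1}$, we find
\begin{equation}\label{Idiff}
I_n-I_{n+1}=(X-Y)\Big(1-\frac{|p|^2}{G_nG_{n+1}}\Big).
\end{equation}

Assume (c), and define $\tilde q_n$ by the first equation of \eqref{dNLS2}. Write $q=q_{n+1}$, $w=w_n$ and $W=p^*w_{n+1}$. By \eqref{Ric},
\[
q-W=-\frac{w(1+|q|^2)}{1-q^*w},\qquad 1+|W|^2=\frac{(1+|q|^2)(1+|w|^2)}{|1-q^*w|^2}.
\]
Since $G_{n+1}=(1+|W|^2)/(1+|w_{n+1}|^2)$, we obtain
\[
\frac{p^*(pq-Z_{n+1})}{G_{n+1}}=q+h^2\frac{q-W}{1+|W|^2}=q-h^2\frac{w(1-qw^*)}{1+|w|^2}=G_nq-Z_n=p^*\tilde q_n .
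\]
Hence $Z_{n+1}=pq_{n+1}-G_{n+1}\tilde q_n$, as required. By \eqref{GZ} we have $I_n=I_{n+1}=0$, so \eqref{Idiff} gives $X=Y$ for $(w,q)$ near $(0,0)$. The function $X-Y$ is real analytic on $(\C\cup\{\infty\})\times\C$, so it vanishes identically. This proves (a).

Conversely, assume (a). The equation $I_0=0$ says that $(G_0,Z_0)$ has the form \eqref{GZ} for some $w_0$. A solution of \eqref{dNLS2} with $G_n>0$ is determined, in both directions of $n$, by $(G_0,Z_0)$. It therefore coincides with the solution just constructed from $w_0$, and (c) holds.

It remains to identify the curvature of $\tilde\gamma$. We have
\begin{equation}\label{zc}
(1+\tilde q_n\qk)(1+\hat v_{n+1})=(1+\hat v_n)(1+q_{n+1}\qk).
\end{equation}
Indeed, $h$ times the right-hand side equals
\[
h-\qi+\qi\,(X-p^*q_{n+1}^*\tilde q_n)+(pq_{n+1}-p^*\tilde q_n)\qj,
\]
and $h$ times the left-hand side is the same expression with $Y$ in place of $X$. Put $\tilde\phi_{n-1}=\phi_n(1+\hat v_n)^{-1}$. Then \eqref{rot} gives $\tilde T_{n-1}=\tilde\phi_{n-1}\qi\tilde\phi_{n-1}^{-1}$, and \eqref{zc} gives $\tilde\phi_n=\tilde\phi_{n-1}(1+\tilde q_n\qk)$. Thus $|\tilde T_n|=1$, and \eqref{frame} holds for $\tilde\gamma$.\qed

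\paragraph{\it Proof of Proposition \ref{prop:open}}\hfill\\
Fix $\rho\in(|p|^{-1},1)$. As $q_n\to0$, the map $w_{n-1}\mapsto w_n$ tends to $w\mapsto w/p^*$. So for $|n|\ge n_0$ it is a $\rho$-contraction of the closed unit disc into itself, and it moves $0$ by $O(|q_n|)$. The inverse map has the same properties in the coordinate $1/w$.

By contraction, exactly one solution of \eqref{Ric} satisfies $|w_n|\le1$ for all $n\le-n_0$. It obeys $|w_n|\le\rho|w_{n-1}|+O(|q_n|)$, so it tends to $0$ as $n\to-\infty$. Any other solution has $|1/w_n|<1$ for some $n\le-n_0$, and then $1/w_n\to0$ as $n\to-\infty$. In the same way, exactly one solution tends to $\infty$ as $n\to+\infty$, and all others tend to $0$. The statements on $\Gamma_{\pm\infty}$ and $\tilde q_n$ now follow from \eqref{GZ} and \eqref{dNLS2}. Summing the logarithm of the second equation of \eqref{dNLS} gives \eqref{Echange}.\qed

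\paragraph{\it Proof of Proposition \ref{prop:per}}\hfill\\
We follow the monodromy argument of \cite{Hof,PSW}. Represent quaternions by complex $2\times2$ matrices, and let $\zeta\in\C$ act as a scalar. Equations \eqref{sum} and \eqref{rot} give $(1-v_n)T_n=\tilde T_{n-1}(1-v_n)$, and hence
\begin{equation}\label{dLax}
\big(\zeta-\tfrac2h+S_n\big)(\zeta+T_n)=(\zeta+\tilde T_{n-1})\big(\zeta-\tfrac2h+S_{n-1}\big).
\end{equation}
This is the Lax relation of \cite[Theorem 1]{PSW} with distance $\epsilon$ and twist parameter $2\delta/\epsilon$.

At $\zeta_0=2/h-\ii$, the matrix $\zeta_0+T_n$ is invertible and maps $\ker(S_{n-1}-\ii)$ to $\ker(S_n-\ii)$. So the return map $S_0\mapsto S_l$ is the M\"obius transformation induced by $M(\zeta_0)$, where
\[
M(\zeta)=(\zeta+T_l)\cdots(\zeta+T_1).
\]
Its fixed points are the steps with $V_{n+l}=V_n$. By \eqref{Ric}, the map $S_{n-1}\mapsto S_n$ is an isometry of the sphere followed by $w\mapsto w/p^*$. Its derivative in the spherical metric has modulus $G_n/|p|$. The multiplier of a fixed point therefore has modulus $|p|^{-l}\prod_{n=1}^lG_n$.

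Every M\"obius transformation has a fixed point whose multiplier has modulus at most $1$, and this point is unique if the modulus is less than $1$. The modulus in question is the ratio of the smaller to the larger absolute value of the eigenvalues of $M(\zeta_0)$. By \eqref{dLax}, the matrices $M(\zeta)$ of $\gamma$ and of $\tilde\gamma$ are conjugate for generic $\zeta$. Their characteristic polynomials thus agree for all $\zeta$, which proves the last assertion. Finally, $V_n$ and $G_n$ are periodic. This gives the invariance of $\gamma_{n+l}-\gamma_n$ and, by \eqref{dNLS2}, that of $E$.\qed

\section{Continuous limit}\label{sec:3}
\subsection{Convergence theorems}\label{sec:31}
A {\em weak solution} of LIE on $[0,t_0]$ is a continuous map $\gamma:\R\times[0,t_0]\to\R^3$ with
\[
|\gamma_x|=1,\qquad \sup_{y\in\R,\ 0\le t\le t_0}\int_y^{y+1}|\gamma_{xx}(x,t)|^2dx<\infty,
\]
which satisfies \eqref{LIE} in the sense of distributions.

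\begin{thm}\label{thm:uniq}
Two weak solutions with the same initial curve coincide.
\end{thm}

The proof is given in Appendix \ref{app}. We consider two classes of initial curves $\gamma_0$ with $|\gamma_0'|=1$. In the {\em open case}, $E(\gamma_0)=\int_\R|\gamma_0''|^2dx$ is finite. In the {\em periodic case}, $\gamma_0'$ has period $L$ and $E(\gamma_0)=\int_0^L|\gamma_0''|^2dx$ is finite.

Let $(\epsilon,\delta)$ run through a sequence tending to $(0,0)$. Discrete curves $\gamma^0=(\gamma_n^0)$, depending on the term of the sequence, form an {\em approximation} of $\gamma_0$ if $\gamma^0_{\lfloor x/\epsilon\rfloor}\to\gamma_0(x)$ locally uniformly and $E(\gamma^0)\le E_*$ for a constant $E_*$. In the periodic case they are required to be periodic, with $l\epsilon\to L$.

Given an evolution $\gamma_n^m$, let $\gamma^\epsilon$, $T^\epsilon$, $V^\epsilon$ be the step functions equal to $\gamma_n^m$, $T_n^m$, $V_n^m$ on $[n\epsilon,(n+1)\epsilon)\times[m\delta,(m+1)\delta)$. We write $Df(x)=(f(x)-f(x-\epsilon))/\epsilon$, so that $DT^\epsilon$ is the discrete curvature vector.

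\begin{thm}[open curves]\label{thm:open}
In the open case, there is a weak solution $\gamma$ for all $t\ge0$ with initial curve $\gamma_0$, and it conserves the energy. Take any approximation of $\gamma_0$ and its principal evolution.
\begin{enumerate}
\item If $\delta/\epsilon\to0$, then $\gamma^\epsilon\to\gamma$ and $T^\epsilon\to\gamma_x$ locally uniformly on $\R\times[0,\infty)$. If moreover $E(\gamma^0)\to E(\gamma_0)$, then $DT^\epsilon\to\gamma_{xx}$ in $L^2(\R)$, locally uniformly in $t$.
\item If $\delta/\epsilon\not\to0$ and $\gamma_0$ is not straight, then $\gamma^\epsilon$ does not converge locally uniformly to $\gamma$. The same is true for any other choice of steps.
\end{enumerate}
\end{thm}

\begin{thm}[closed and periodic curves]\label{thm:per}
In the periodic case, there is likewise a weak solution $\gamma$ for all $t\ge0$, and it conserves the energy.
\begin{enumerate}
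\item If $\delta/\epsilon^{5/3}\to0$, then for any approximation the principal evolution is unique for small $\epsilon$. The conclusions of Theorem \ref{thm:open} (1) hold, with $L^2(0,L)$ in place of $L^2(\R)$.
\item If $\delta/\epsilon^{5/3}\not\to0$, there is an approximation of the unit circle by closed planar curves for which no principal evolution converges locally uniformly to $\gamma$.
\end{enumerate}
\end{thm}

\begin{rem}\rm
Let $T\in L^\infty_tH^1$ solve the Schr\"odinger map equation $T_t=(T\times T_x)_x$ from the circle to $S^2$. By \cite[Lemma 1]{JS}, $T$ is the tangent vector of a solution of \eqref{LIE}, which is a weak solution in our sense. Theorems \ref{thm:uniq} and \ref{thm:per} show that $T$ is determined by its initial value and conserves the energy.
\end{rem}

\subsection{Estimates of the velocity}\label{sec:32}
By \eqref{GZ} and \eqref{speed}, the speed $|V_n|$ can be as large as $2/\sigma$. The next lemma controls it on average. Put $Q_R=[-R,R]\times[0,R]$.

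\begin{lemma}\label{lem:V}
Consider a principal evolution with $E(\gamma^0)\le E_*$.
\begin{enumerate}
\item In the open case, if $\epsilon E_*\le4$, then $\|V^\epsilon\|^2_{L^2(Q_R)}\le2E_*(R+2R\sigma+3\delta)$.
\item In the periodic case, suppose that $\delta/\epsilon^{3/2}\to0$. For small $\epsilon$ and all $m$, the principal step is unique and $\epsilon\sum_{n=1}^l|V_n^m|^2\le16(1+h^{-2})E_*$.
\end{enumerate}
\end{lemma}

\noindent{\em Proof.} (1) Put $A_n^m=\sum_{j\le n}\log(1+|q_j^m|^2)$, so that $0\le A_n^m\le\epsilon E_*/4$. Since $\Gamma^m_{-\infty}=1$, the second equation of \eqref{dNLS} gives
\[
0\le\log G_n^m=A_n^m-A_{n-1}^{m+1}.
\]
This telescopes along each line $n+m=c$, so $\sum_{m\ge0}\log G_{c-m}^m\le\epsilon E_*/4\le1$. In particular $G_n^m-1\le2\log G_n^m$, and \eqref{speed} yields
\[
\sum_{m\ge0}|V_{c-m}^m|^2\le\frac{2E_*}{\epsilon}.
\]
The cells meeting $Q_R$ have area $\epsilon\delta$ and lie on at most $2R/\epsilon+R/\delta+3$ such lines. The estimate follows.

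(2) The energy is conserved, so it suffices to treat one step. Put $r=|p|$ and $\rho=2/(1+r)$, and note that
\begin{equation}\label{rho}
\frac{\rho}{1-\rho}=\frac2{r-1},\qquad \frac1{1-\rho}=\frac{r+1}{r-1}\le4(1+h^{-2}).
\end{equation}
Let $\theta_n=\arctan|w_n|$, which is half the angle between $S_n$ and $-T_n$. By \eqref{Ric}, $\tan\theta_n=r^{-1}\tan\vartheta$, where $\vartheta\le\theta_{n-1}+\kappa_n/2$ is half the angle between $S_{n-1}$ and $-T_n$. For $\vartheta\le\pi/6$,
\begin{equation}\label{contr}
\frac{d\theta_n}{d\vartheta}=\frac{G_n}{r}=\frac{r}{r^2\cos^2\vartheta+\sin^2\vartheta}\le\frac{4r}{3r^2+1}\le\rho .
\end{equation}
Define the periodic sequence $\beta_n=\frac12\sum_{j\ge0}\rho^{j+1}\kappa_{n-j}$, which satisfies $\beta_n=\rho(\beta_{n-1}+\kappa_n/2)$. By \eqref{energy} and the Cauchy--Schwarz and Young inequalities,
\[
\frac{\beta_n}{\rho}\le\frac{1}{2(1-\rho^l)}\Big(\frac{\epsilon E_*}{1-\rho}\Big)^{1/2},\qquad
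\sum_{n=1}^l\beta_n^2\le\frac{\epsilon E_*}{(r-1)^2}.
\]
By \eqref{rho}, $\epsilon/(1-\rho)\le4(\epsilon+\delta^2/\epsilon^3)\to0$. Since $l\epsilon\to L$, we also have $\rho^l\to0$. Thus $\beta_n/\rho\le\pi/6$ for all $n$ when $\epsilon$ is small.

By \eqref{contr}, $\theta_{n-1}\le\beta_{n-1}$ then implies $\theta_n\le\beta_n$. The return map sends the closed cap $\theta_0\le\beta_0$ into itself, and so has a fixed point there. For this step $\prod G_n\le(\rho r)^l<r^l$, so it is the unique principal step. Finally,
\[
\epsilon\sum_{n=1}^l|V_n|^2=\frac{4h^2}{\epsilon}\sum_{n=1}^l\sin^2\theta_n\le4E_*\,\frac{r+1}{r-1}\le16(1+h^{-2})E_*.\qquad\qed
\]

We have $\sigma/h^2=\delta^3/\epsilon^5$ and $\epsilon/h^2=\delta^2/\epsilon^3$. So under the hypothesis of part (1) of either convergence theorem, for every $R$,
\begin{equation}\label{small}
\sigma\to0,\qquad(\sigma+\epsilon)\,\|V^\epsilon\|_{L^2(Q_R)}^2\to0 .
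\end{equation}

\subsection{Proof of convergence}\label{sec:33}
We first derive a weak form of dLIE, omitting the superscript $\epsilon$ on $T$ and $V$. Put $K_n=(T_n-\tilde T_{n-1})/\epsilon$, so that $K=DT-\sigma DV$. Equation \eqref{geom} reads
\begin{equation}\label{K}
DT-\sigma DV=K=V\times\big(T-\tfrac\epsilon2K\big).
\end{equation}
The last factor is the mean of two unit vectors, so $|K|\le|V|$. Taking the vector product with $T$ and using \eqref{speed}, we get
\[
\Big|V-T\times DT-\frac\sigma2|V|^2T+\sigma\,T\times DV\Big|\le\frac\epsilon2|V|^2 .
\]
Moreover $T\times DV=D(T\times V)-DT\times V(\cdot-\epsilon)$, and by \eqref{energy} $DT$ is bounded in $L^2_{\rm loc}(\R)$ uniformly in $t$.

Let $\chi(x)$ be a $C^1$ vector field supported in $[-R+1,R-1]$, and let $0\le t_1<t_2\le R$ be multiples of $\delta$. Summation by parts gives
\begin{multline}\label{weak}
\bigg|\int\langle\chi,\gamma^\epsilon(t_2)-\gamma^\epsilon(t_1)\rangle\,dx-\int_{t_1}^{t_2}\!\!\int\Big\langle\chi,\,T\times DT+\frac\sigma2|V|^2T\Big\rangle\,dx\,dt\bigg|\\
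\le C\|\chi\|_{C^1}\big(\sigma\|V\|+\epsilon\|V\|^2\big).
\end{multline}
Here $\|V\|$ is the $L^2$ norm on $[-R,R]\times[t_1,t_2]$, and $C$ is independent of $\epsilon$ and $\delta$.

\paragraph{\it Compactness}\hfill\\
Assume \eqref{small}. Then all terms of \eqref{weak} containing $V$ tend to zero. We have $|\gamma^\epsilon(x,t)-\gamma^\epsilon(y,t)|\le|x-y|+\epsilon$. Taking for $\chi$ a mollifier of fixed width $\eta\le1$, we obtain
\[
|\gamma^\epsilon(x,t_2)-\gamma^\epsilon(x,t_1)|\le C\big(\eta+\eta^{-1/2}|t_2-t_1|\big)+o(1),
\]
uniformly on compact sets. By the Arzel\`a--Ascoli argument, every subsequence has a further subsequence along which $\gamma^\epsilon$ converges locally uniformly. The limit $\gamma$ is continuous and equals $\gamma_0$ at $t=0$.

By \eqref{energy}, $|T(x,t)-T(y,t)|\le C(|x-y|+\epsilon)^{1/2}$ for $|x-y|\le1$. Hence $T$ differs from $(\gamma^\epsilon(x+\eta,t)-\gamma^\epsilon(x,t))/\eta$ by at most $C\eta^{1/2}+o(1)$. It follows that $T\to\gamma_x$ locally uniformly. Consequently $DT(\cdot,t_\epsilon)\rightharpoonup\gamma_{xx}(\cdot,t)$ weakly in $L^2_{\rm loc}$ whenever $t_\epsilon\to t$.

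Passing to the limit in \eqref{weak}, we see that $\gamma$ is a weak solution, with
\begin{equation}\label{lsc}
E(\gamma(\cdot,t))\le\liminf E(\gamma^0).
\end{equation}
By Theorem \ref{thm:uniq}, the limit does not depend on the subsequence, so the whole sequence converges.

\paragraph{\it Existence and conservation of energy}\hfill\\
Take $\gamma_0^0=\gamma_0(0)$, $T_n^0=\gamma_0'(n\epsilon)$ and $\delta=\epsilon^2$, with $\epsilon=L/l$ in the periodic case. Since
\[
\log(1+|q_n^0|^2)=-\log\Big(1-\frac{|T_n^0-T_{n-1}^0|^2}4\Big),\qquad
|T_n^0-T_{n-1}^0|^2\le\epsilon\int_{(n-1)\epsilon}^{n\epsilon}|\gamma_0''|^2dx,
\]
this is an approximation with $\limsup E(\gamma^0)\le E(\gamma_0)$. So a global weak solution exists, and \eqref{lsc} gives $E(\gamma(\cdot,t))\le E(\gamma_0)$.

For $t_0>0$, the map $\gamma(-x,t_0-t)$ is also a weak solution. By Theorem \ref{thm:uniq}, it is the one constructed in this way from its initial curve. Hence $E(\gamma_0)\le E(\gamma(\cdot,t_0))$, and the energy is conserved.

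\paragraph{\it Convergence of the curvature}\hfill\\
Suppose that $E(\gamma^0)\to E(\gamma_0)$, and let $t_\epsilon\to t$. In the periodic case, restrict each function to one of its periods and extend it by zero. By \eqref{energy},
\[
\limsup\|DT(\cdot,t_\epsilon)\|_{L^2}^2\le E(\gamma_0)=\|\gamma_{xx}(\cdot,t)\|_{L^2}^2,
\]
so the weak convergence is strong. The map $t\mapsto\gamma_{xx}(\cdot,t)$ is weakly continuous with constant norm, hence continuous in $L^2$. The convergence is therefore locally uniform in $t$. This proves part (1) of Theorems \ref{thm:open} and \ref{thm:per}.\qed

\subsection{Sharpness of the conditions}\label{sec:34}
\paragraph{\it Proof of Theorem \ref{thm:open} (2)}\hfill\\
Suppose that $\gamma^\epsilon\to\gamma$ and that $\sigma\ge\sigma_0>0$ along a subsequence. Every step satisfies $|\sigma V-T|=|T|=1$, so $|\sigma_0V-T|\le1$ by convexity. The functions $V$ and $T$ are difference quotients of $\gamma^\epsilon$, and they converge to $\gamma_t$ and $\gamma_x$ as distributions. Therefore
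\[
1\ge|\sigma_0\gamma_t-\gamma_x|^2=1+\sigma_0^2|\gamma_{xx}|^2
\]
almost everywhere, and $\gamma_0$ is straight. The argument applies in the periodic case as well.\qed

\paragraph{\it Proof of Theorem \ref{thm:per} (2)}\hfill\\
Let $\gamma_0'=\qi\cos x+\qj\sin x$, so that $\gamma=\gamma_0+t\qk$. If $\sigma\not\to0$, regular polygons give an example by the previous proof. We may thus assume that $\sigma\to0$ and, on a subsequence, that $\delta^3/\epsilon^5\ge c>0$. Regular polygons are used off this subsequence. On it we have $h\to0$.

We perturb the circle at the frequency which resonates with \eqref{Ric}. Choose even integers $l$ and $J$ with
\[
|l\epsilon-2\pi|\le\epsilon,\qquad |\alpha-h|\le\frac{2\pi}l,\qquad\text{where }\alpha=\frac{2\pi J}{l}.
\]
Then $\alpha\to0$ and $J\sim1/\sigma\to\infty$. Put $\gamma_0^0=\gamma_0(0)$ and
\[
T_n^0=\qi\cos\omega_n+\qj\sin\omega_n,\qquad \omega_n=\frac{2\pi n}{l}+\frac{\sin n\alpha}{J}.
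\]
Since $T^0_{n+l/2}=-T^0_n$, the curve is closed. Taking $\phi_n$ to be a positive multiple of $e^{\qk\omega_n/2}$, we get
\begin{equation}\label{qex}
q_n=\tan\frac{\omega_n-\omega_{n-1}}2=\frac\epsilon2\big(1+\cos n\alpha+o(1)\big)
\end{equation}
uniformly in $n$. These curves therefore form an approximation of $\gamma_0$. The frame returns to a real multiple of itself after one period, so $w_n$ is periodic for a principal step.

For the first step write $G_n=1+h^2s_n^2$ and $Z_n=h^2z_n$, so that $|z_n|\le s_n\le1$. Eliminating $\tilde q_{n-1}$ from the two expressions for $Z$ gives $(|p|^2-G_{n-1}G_n)q_n=p^*Z_n-G_nZ_{n-1}$, that is,
\[
q_n\big(1-s_{n-1}^2-s_n^2-h^2s_{n-1}^2s_n^2\big)=p^*z_n-z_{n-1}-h^2s_n^2z_{n-1}.
\]
Multiply by $e^{-\ii n\alpha}$ and average over a period. Let $\bar s^2$ denote the average of $s_n^2$. Using \eqref{qex} and $|p^*-e^{-\ii\alpha}|\le h^2/2+2\pi/l$, we obtain
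\[
\frac\epsilon4(1+o(1))\le C\epsilon\,\bar s^2+C(\epsilon+h^2)\,\bar s .
\]
Hence $\bar s^2\ge c'\min(1,\epsilon^2/h^4)$, where $c'$ denotes a positive constant which may change from line to line. By Proposition \ref{prop:per}, $\sum_n\log G_n^m$ does not depend on $m$. So for every $m$,
\begin{equation}\label{lower}
\sigma\epsilon\sum_{n=1}^l|V_n^m|^2\ge\frac{4\sigma}{\epsilon}\sum_{n=1}^l\log G_n^0\ge\frac{2l\epsilon}{\sigma}\,\bar s^2\ge c'\min\Big(\frac1\sigma,\frac{\delta^3}{\epsilon^5}\Big).
\end{equation}
Let $t_2\to1$ be a multiple of $\delta$, and put $\mathcal N=\sigma\int_0^{t_2}\!\int_0^{l\epsilon}|V|^2dx\,dt$. By \eqref{lower}, $\mathcal N$ is bounded away from zero.

Suppose now that $\gamma^\epsilon\to\gamma$ locally uniformly. As in Section \ref{sec:33}, the energy bound gives $T\to\gamma_0'$ locally uniformly and $DT\rightharpoonup\gamma_0''$. Apply \eqref{weak} with $t_1=0$ and $\chi=\chi_0\gamma_0'$, where $\chi_0\ge0$ is a cutoff function equal to $1$ on $[0,7]$. Since $\langle\gamma_0',\qk\rangle=0$, the terms without $V$ tend to zero. Also $\langle\chi,T\rangle\ge\chi_0/2$ for small $\epsilon$, and $\epsilon/\sigma=h$. By periodicity,
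\[
\frac{\mathcal N}{4}\le o(1)+C\big(\sqrt{\sigma\mathcal N}+h\mathcal N\big).
\]
Dividing by $\mathcal N$ and letting $\sigma,h\to0$ gives a contradiction.\qed

\section{Concluding Remarks}\label{sec:4}
We have shown that dLIE can be solved from every discrete curve, and we have found the exact conditions under which it approximates LIE for data of bounded energy. The two conditions have different origins.

The condition $\delta=o(\epsilon)$ comes from the term $\sigma DV$ in \eqref{K}. A similar term occurs in Saul'yev's asymmetric schemes for the heat equation \cite{Sau}. If $\sigma\to\sigma_0\in(0,\infty)$, then $V$ is bounded, and \eqref{K} shows that the subsequential limits of principal evolutions satisfy
\[
\gamma_{xx}-\sigma_0\gamma_{xt}=\gamma_t\times\gamma_x .
\]
This is the Lund--Regge equation in oblique coordinates.

The exponent $5/3$ comes from the tangential velocity $\frac\sigma2|V|^2$ in \eqref{speed}, which is large for waves of frequency near $1/\sigma$. On an open curve, the telescoping in Lemma \ref{lem:V} shows that they contribute little to any bounded region. On a closed curve their contribution persists. A sliding motion caused by small oscillations also underlies the discontinuity example of \cite{JS} for LIE itself.

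We have not obtained a rate of convergence, or the optimal condition for smoother approximations of closed curves. Our results concern the curve and its curvature vector. We have not determined the limit of the time-dependent phase of $u_n^m$.

\appendix
\section{Proof of Theorem \ref{thm:uniq}}\label{app}
We use the Lax pair of the Heisenberg model \cite{Tak} and its Weyl solutions. Comparing two systems through a bounded entire function is a standard device in inverse spectral theory; see \cite{Ben}. Spectral methods have been applied to non-decaying solutions of KdV and NLS in \cite{CKV,KWXZ}. The point here is that the estimates needed involve only the local energy.

Let $\gamma$ be a weak solution. Put $T=\gamma_x$, $V=T\times T_x$ and $\kappa=|T_x|=|V|$. Choose $k_0$ with $\|\kappa(\cdot,t)\|_{L^2(y,y+1)}\le k_0$ for all $y$ and $t$. The map $T$ is uniformly H\"older continuous in $x$ and $\gamma$ is continuous, so $T$ is continuous in $(x,t)$.

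We regard vectors as traceless anti-Hermitian $2\times2$ matrices, with $XY=-\langle X,Y\rangle+X\times Y$. For a scalar $\lambda=a+\ii\,b$, put
\[
U=\lambda T,\qquad W=\lambda V-2\lambda^2T .
\]
Since $T_t=V_x$ and $[T,V]=-2T_x$, we have $U_t-W_x+[U,W]=0$ in the sense of distributions.

\paragraph{\it Step 1. The linear system}\hfill\\
Let $U^\eta$, $W^\eta$ be mollifications in $(x,t)$. As $U$ is continuous and $W\in L^2_{\rm loc}$,
\[
F^\eta:=U^\eta_t-W^\eta_x+[U^\eta,W^\eta]=[U^\eta,W^\eta]-[U,W]^\eta\to0\quad\text{in }L^1_{\rm loc}.
\]
By Fubini's theorem there is an $x_0$ such that $V(x_0,\cdot)\in L^1(0,t_0)$ and, along a subsequence, $V^\eta(x_0,\cdot)\to V(x_0,\cdot)$ in $L^1_{\rm loc}(0,t_0)$. Let $Y_x=UY$ with $Y(x_0,t)=1$, and define $Y^\eta$ in the same way from $U^\eta$. Then $Y^\eta\to Y$ locally uniformly. Variation of constants gives
\[
Y^\eta_t-W^\eta Y^\eta=Y^\eta\Big(-W^\eta(x_0,t)+\int_{x_0}^x(Y^\eta)^{-1}F^\eta Y^\eta\,dx\Big).
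\]
In the limit, $Y_t=WY-YW(x_0,t)$. Let $P(t)$ solve $P'=W(x_0,t)P$ with $P(0)=Y(0,0)^{-1}$. Then $\Psi=YP$ is continuous and
\begin{equation}\label{Lax}
\Psi_x=U\Psi,\qquad\Psi_t=W\Psi,\qquad\Psi(0,0)=1 .
\end{equation}
The first equation holds for every $t$. The second holds, as an ordinary differential equation, for almost every $x$. For fixed $(x,t)$, the matrix $\Psi$ is entire in $\lambda$, with $\det\Psi=1$ and $\|\Psi\|\le e^{C(1+|\lambda|^2)}$. It is unitary for real $\lambda$ and equals $1$ at $\lambda=0$.

\paragraph{\it Step 2. Weyl solutions}\hfill\\
Fix $t$, and let $b\ge b_0:=1+8k_0^2$. For a nonzero solution $\psi\in\C^2$ of $\psi_x=U\psi$, define a unit vector $s$ by
\[
\psi^\dagger X\psi=\ii\,|\psi|^2\langle s,X\rangle\qquad(X\in\R^3).
\]
Differentiation gives
\begin{equation}\label{seq}
(\log|\psi|)_x=-b\langle s,T\rangle,\qquad s_x=2a\,T\times s-2b\big(T-\langle s,T\rangle s\big).
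\end{equation}
The function $f=|s+T|$ thus satisfies
\[
ff_x=-2bf^2\big(1-\tfrac14f^2\big)+\langle s+T,T_x\rangle .
\]
Hence $f_x\le-bf+\kappa$ almost everywhere on the set where $f\le1$. Put $g(x)=\int_{-\infty}^xe^{-b(x-y)}\kappa(y)\,dy$. By the Cauchy--Schwarz and Minkowski inequalities,
\[
\|g\|_{L^\infty}\le\frac{2k_0}{\sqrt{2b}}\le\frac12,\qquad\|g\|_{L^2(y,y+1)}\le\frac{k_0}b .
\]
A solution with $f(-R)=0$ therefore satisfies $f\le g$ on $[-R,\infty)$. Normalizing by $|\psi(0)|=1$ and letting $R\to\infty$ along a subsequence, we obtain a solution $\psi^-$ with $f\le g$ on $\R$. Reversing the direction of $x$ gives a second solution $\psi^+$. With $f^\pm=|s^\pm\mp T|$, these satisfy
\begin{equation}\label{fbound}
f^\pm\le\frac12,\qquad\|f^\pm\|_{L^2(y,y+1)}\le\frac{k_0}b .
\end{equation}
By \eqref{seq}, $\psi^\pm$ decays exponentially as $x\to\pm\infty$ and grows exponentially at the other end. Moreover,
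\begin{equation}\label{angle}
|\det(\psi^+,\psi^-)|=\tfrac12|s^+-s^-|\,|\psi^+||\psi^-|\ge\tfrac12|\psi^+||\psi^-| .
\end{equation}
So any solution which is bounded along a sequence $x\to\pm\infty$ is a multiple of $\psi^\pm$.

\paragraph{\it Step 3. Time dependence}\hfill\\
Let $c^\pm$ be the unit vectors $\psi^\pm(0)$ constructed at $t=0$. They depend only on $\lambda$ and the initial curve. From now on put $\psi^\pm(x,t)=\Psi(x,t)c^\pm$.

Every unit interval contains a point $x$ at which the second equation of \eqref{Lax} holds and $\int_0^{t_0}\kappa(x,t)\,dt\le k_0t_0$. At such points $|\psi^\pm(x,t)|\le C_\lambda|\psi^\pm(x,0)|$, with $C_\lambda$ independent of $x$. By Step 2, $\psi^\pm(\cdot,t)$ is a Weyl solution at time $t$. Thus \eqref{fbound} and \eqref{angle} hold for all $t$.

From \eqref{Lax} we have $(\log|\psi|)_t=-b\langle s,V\rangle+4ab\langle s,T\rangle$. Put
\[
\ell^\pm=\log|\psi^\pm|\pm(bx-4abt).
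\]
Since $\langle s^\pm,T\rangle=\pm\big(1-\frac12(f^\pm)^2\big)$ and $\langle T,V\rangle=0$, we get
\[
|\ell^\pm_x|\le\frac b2(f^\pm)^2,\qquad|\ell^\pm_t|\le bf^\pm\kappa+2|a|b(f^\pm)^2 .
\]
Suppose that $|a|\le b$. By \eqref{fbound}, the integrals of these two bounds over any unit interval in $x$ are at most $k_0^2/2$ and $3k_0^2$, respectively. We have $\ell^\pm(0,0)=0$. Integrate from $(0,0)$ to $(y,0)$, then to $(y,t)$, then to $(x,t)$, and average over $y\in[0,1]$. This gives
\begin{equation}\label{growth}
|\ell^\pm(x,t)|\le k_0^2\,(|x|+2+3t)\qquad(|a|\le b,\ b\ge b_0).
\end{equation}

\paragraph{\it Step 4. Comparison of two solutions}\hfill\\
Let $\gamma_1$, $\gamma_2$ be weak solutions with the same initial curve, and choose $k_0$ valid for both. Fix $(x,t)$ and put $H(\lambda)=\Psi_1\Psi_2^{-1}$. This is an entire function of order at most $2$, and it is unitary on the real axis. The vectors $c^\pm$ are common to the two solutions, so $H\psi_2^\pm=\psi_1^\pm$.

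By \eqref{growth}, the ratios $|\psi_1^\pm|/|\psi_2^\pm|$ are bounded for $|a|\le b$, $b\ge b_0$. Together with \eqref{angle}, this shows that $H$ is bounded in the sector $\pi/4\le\arg\lambda\le3\pi/4$. The two remaining sectors of the upper half-plane have opening $\pi/4$, and $H$ is bounded on their sides. Since its order is less than $4$, the Phragm\'en--Lindel\"of theorem shows that $H$ is bounded in them too.

Finally, $H(\lambda^*)^\dagger=H(\lambda)^{-1}$ and $\det H=1$ give $\|H(\lambda^*)\|=\|H(\lambda)\|$. So $H$ is bounded on $\C$, and Liouville's theorem gives $H\equiv H(0)=1$. Thus $\Psi_1=\Psi_2$, and \eqref{Lax} shows that $\gamma_1$ and $\gamma_2$ have the same tangent vector. By \eqref{LIE} they have the same velocity, and hence $\gamma_1=\gamma_2$.\qed

\end{document}
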